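\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title{Counting lattice points in cones via Brunn's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the estimate of Leung and Ma for lattice points in a $\Q$-Gorenstein cone. Brunn's theorem on parallel sections of a convex body replaces Sasaki--Einstein metrics and Yau's inequality, and summation formulas in one variable replace the Kawasaki--Riemann--Roch formula. An example shows that one constant in the original statement must be corrected. The corrected estimate is sharp.
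\end{abstract}
\maketitle

\section{Introduction}

For a lattice polytope $P\subset\R^n$, the number of lattice points in $kP$ is a polynomial $\sum a_ik^i$. If $P$ is reflexive, its volume determines $a_n$ and $a_{n-1}$, so the first interesting coefficient is $a_{n-2}$. Suppose that $P$ is also Delzant and balanced, that is, has barycenter $0$. Its toric manifold is then K\"ahler--Einstein \cite{WZ}, and Yau's Chern number inequality translates into
\begin{equation}\label{eq:polytope}
a_{n-2}\ \ge\ \frac{n(n-1)(3n+2)}{24(n+1)}\Vol(P).
\end{equation}

Leung and Ma \cite{LM} removed the balancing hypothesis by passing to cones. Let $M$ and $N$ be dual lattices of rank $n+1$, and let $C^\vee\subset M_\R$ be a $\Q$-Gorenstein cone with dual cone $C$ (Definition \ref{def:cone}). A primitive vector $\xi\in N\cap\inte C$ cuts out the polytope $\Delta_\xi=\{x\in C^\vee:(x,\xi)\le1\}$, and we write
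$$n_\xi(k)=\#(k\Delta_\xi\cap M)=b_{n+1}k^{n+1}+b_nk^n+b_{n-1}k^{n-1}+O(k^{n-2}),$$
where $b_{n-1}$ is periodic in $k$. Volume minimization singles out a canonical Reeb vector $\xi_c\in\inte C$, and Leung and Ma bound $b_{n-1}$ from below when $\xi$ points in, or near, that direction.

Their proof uses the Sasaki--Einstein metrics of Futaki, Ono and Wang \cite{FOW}, a transversal Yau inequality, a uniformization argument for its equality case, and Riemann--Roch for toric orbifolds. We use none of these. Beyond calculus, our only inputs are Brunn's theorem and Ehrhart's quasi-polynomiality theorem.

\begin{mtheorem}
Let $C^\vee\subset M_\R$ be a $\Q$-Gorenstein cone of dimension $n+1\ge3$, and let $\xi\in N\cap\inte C$ be primitive. If $\xi_c$ is rational, assume that $\xi$ is parallel to it. If not, assume that the direction of $\xi$ is sufficiently close to that of $\xi_c$. Then
\begin{align*}
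b_{n+1}&=\Vol_{n+1}(\Delta_\xi),\\
b_n&=\frac{1+q}{2}(n+1)\Vol_{n+1}(\Delta_\xi),\\
b_{n-1}&\ge c_{q,n}\Vol_{n+1}(\Delta_\xi)+\sum_{\rho\in C(1)}c_{\rho,n}\Vol_n(H_\rho),
\end{align*}
where $H_\rho=\Delta_\xi\cap\rho^\perp$ and
\begin{align*}
c_{q,n}&=\frac n{24}\bigl[q^2(3n+2)+2(3q+1)(n+1)\bigr],\\
c_{\rho,n}&=\frac n{|v_\rho|}\sum_{\eta\in\Gamma_\rho\setminus\{1\}}\frac{-\eta^{k+1}}{(1-\eta^{-c_\rho})(1-\eta)}.
\end{align*}
Equality holds if and only if $C$ has exactly $n+1$ rays.
\end{mtheorem}

The symbols $q$, $v_\rho$ and $\xi_c$ are defined in \S2. The finite group $\Gamma_\rho$ and the integer $c_\rho$ are defined in \S3.

\begin{remark}\label{rem:correction}
In \cite{LM} the numerator in $c_{\rho,n}$ is printed as $1-\eta^{k+1}$. With that numerator the inequality is false (Example \ref{ex:counter}), so we prove it with $-\eta^{k+1}$. The two bounds differ by a quantity independent of $k$, and they coincide when all $\Gamma_\rho$ are trivial. Remark \ref{rem:compare} determines exactly when the printed bound holds. The restriction $n\ge2$ is also made in the computation of $b_{n-1}$ in \cite[\S3]{LM}, and it is necessary (Example \ref{ex:one}).
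\end{remark}

\begin{remark}
Chern number inequalities on toric Fano manifolds were applied to lattice points by Chan and Leung \cite{CL}. A second route to Yau's inequality on Fano varieties goes through semistability and the Bogomolov--Gieseker inequality; see \cite{Tian} and, for recent work, \cite{HI}. Tipler \cite{Tip} uses the Bogomolov--Gieseker inequality to bound the volumes of codimension two faces of polytopes, and asks for a proof by convex geometry.
\end{remark}

\begin{remark}
The convex-geometric result closest to ours is that the pyramid over a facet, with apex at the barycenter, occupies at most $1/(n+1)$ of a polytope. Wu \cite{Wu} proved this for balanced smooth reflexive polytopes using K\"ahler--Einstein metrics. Freyer, Henk and Kipp \cite{FHK} proved it for all polytopes, extending a result of Zhou and He. Together with Minkowski's quadratic inequality, it implies the inequality in Lemma \ref{lem:facet}. We prove that lemma directly, by comparison with a pyramid as in \cite{Gr,FHK}. The formulas of \S3 are low-order cases of the Euler--Maclaurin formulas of \cite{KP,Gu,KSW}, and we derive what we need. Our contribution is the observation that the estimate of \cite{LM} splits into one such elementary inequality for each facet.
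\end{remark}

In \S2 we prove the theorem, given an exact formula for the coefficients. That formula is derived in \S3. The classical facts we use are stated in the appendix.

\section{Proof of the theorem}

The idea is already visible in \eqref{eq:polytope}. Let $V=\Vol(P)$, and let $V_\rho$ and $V_{\rho\rho}$ be the first two derivatives of the volume as the facet $\rho$ alone moves outward. On the toric manifold, $c_1^n=n!\,V$ and $(c_1^2-2c_2)c_1^{n-2}=(n-2)!\sum V_{\rho\rho}$. So Yau's inequality says that
$$\sum_\rho V_{\rho\rho}\le\frac{n(n-1)}{n+1}V.$$
Since $\sum V_\rho=nV$, it suffices to show $V_{\rho\rho}\le\frac{n-1}{n+1}V_\rho$ for each $\rho$. This involves only the sections of $P$ parallel to one facet, which Brunn's theorem controls. We now give the argument for cones, without reference to Chern classes.

Let $n\ge2$, and let $C^\vee\subset M_\R$ be a pointed rational polyhedral cone of full dimension. Denote by $C(1)$ the set of rays of $C$, and by $v_\rho\in N$ the primitive generator of $\rho$.

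\begin{defin}\label{def:cone}
The cone $C^\vee$ is \emph{$\Q$-Gorenstein} if
\begin{enumerate}
\item[(i)] for each nonzero face of $C^\vee$, the $v_\rho$ that vanish on it are part of a $\Z$-basis of $N$;
\item[(ii)] some $\gamma\in M_\Q$ satisfies $(\gamma,v_\rho)=1$ for all $\rho\in C(1)$.
\end{enumerate}
For $\xi\in\inte C$ put $q=(\gamma,\xi)>0$. The \emph{canonical Reeb vector} $\xi_c$ is the minimizer of $\Vol_{n+1}(\Delta_\xi)$ on $\{\xi\in\inte C:q=n+1\}$ (see \cite{MSY}).
\end{defin}

In the notation of \cite{LM}, $\gamma=-\lambda/l$. Lengths and volumes refer to a Euclidean structure in which $M$ has covolume one.

Fix $\xi\in\inte C$, not necessarily rational. Give the hyperplanes $(x,\xi)=s$ the measure $\sigma$ for which $dx=ds\,d\sigma$. Put $P=\{x\in C^\vee:(x,\xi)=1\}$ and, for $h\in\R^{C(1)}$,
$$\Phi(s,h)=\sigma\{x:(x,\xi)=s,\ (x,v_\rho)\ge-h_\rho\text{ for all }\rho\}.$$
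This function is homogeneous of degree $n$ in $(s,h)$. By (i), $P$ is a simple polytope, so small changes of $(\xi,s,h)$ keep its combinatorial type and move its vertices smoothly. Hence $\Phi$ is smooth in $(\xi,s,h)$ near $h=0$, $s>0$. Write $\partial_\rho=\partial/\partial h_\rho$ and $D=\sum_\rho\partial_\rho$, and set
$$V=\Phi(1,0),\qquad V_\rho=\partial_\rho\Phi(1,0),\qquad V_{\rho\rho}=\partial_\rho^2\Phi(1,0).$$
Integrating the sections of $\Delta_\xi$ and $H_\rho$ over $0\le s\le1$ gives
\begin{equation}\label{eq:volumes}
V=(n+1)\Vol_{n+1}(\Delta_\xi),\qquad V_\rho=\frac n{|v_\rho|}\Vol_n(H_\rho).
\end{equation}
Translation by $r\gamma$ shows that $\Phi(1,(r,\dots,r))=(1+qr)^nV$ for small $r$. Therefore
\begin{equation}\label{eq:D}
D\Phi(1,0)=\sum_\rho V_\rho=nqV,\qquad D^2\Phi(1,0)=n(n-1)q^2V.
\end{equation}

Define
\begin{equation}\label{eq:E}
E(\xi)=\frac{n(n-1)}{n+1}q^2V-\sum_\rho V_{\rho\rho}=\sum_\rho\Bigl(\frac{(n-1)q}{n+1}V_\rho-V_{\rho\rho}\Bigr).
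\end{equation}
It is continuous on $\inte C$, and $E(r\xi)=r^{1-n}E(\xi)$ for $r>0$. Theorem \ref{thm:exact} will show that, for every primitive $\xi$, the formulas for $b_{n+1}$ and $b_n$ hold and $b_{n-1}$ exceeds the claimed bound by exactly $E(\xi)/(24(n-1))$. So our task is to find the sign of $E(\xi_c)$.

We use only one property of $\xi_c$, namely that it balances $P$. Indeed, the function
$$(n+1)!\Vol_{n+1}(\Delta_\xi)=\int_{C^\vee}e^{-(x,\xi)}dx$$
has differential $-\int_{C^\vee}xe^{-(x,\xi)}dx=-(n+1)!\int_Px\,d\sigma$. At $\xi_c$ this is a multiple of $\gamma$, by Lagrange's rule. Pairing with $\xi_c$ identifies the barycenter of $P$ as $\gamma/q$. Thus
\begin{equation}\label{eq:mean}
\text{for $\xi=\xi_c$, each function $(x,v_\rho)$ has mean $1/q$ on $P$.}
\end{equation}

\begin{lemma}\label{lem:facet}
Let $\xi=\xi_c$, $T=(n+1)/q$ and $\rho\in C(1)$. Then
$$V_{\rho\rho}\le\frac{n-1}{T}V_\rho.$$
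If equality holds, then $\max_P(x,v_\rho)=T$ and $V_\rho=nV/T$.
\end{lemma}

\begin{proof}
Let $L=\max_P(x,v_\rho)$. For $0\le u\le L$, let $f(u)$ be the volume of the section $P\cap\{(x,v_\rho)=u\}$, normalized so that
$$\sigma\{x\in P:(x,v_\rho)\ge u\}=\int_u^Lf.$$
The left side is $\Phi(1,h)$ with $h_\rho=-u$ and all other entries zero. Hence $V_\rho=f(0)>0$ and $V_{\rho\rho}=-f'(0)$. By Brunn's theorem, $\varphi=f^{1/(n-1)}$ is concave on $[0,L]$.

Suppose that $V_{\rho\rho}\ge(n-1)V_\rho/T$, that is, $\varphi'(0)\le-\varphi(0)/T$. Concavity gives $\varphi(u)\le\varphi(0)(1-u/T)$, so $L\le T$. For $0\le u<L$ the right derivative satisfies
$$\varphi'(u)\le\varphi'(0)\le-\frac{\varphi(0)}T\le-\frac{\varphi(u)}{T-u},$$
so $\varphi(u)/(T-u)$ is nonincreasing. Extend $f$ by zero beyond $L$. Then $w(u)=f(u)/(T-u)^{n-1}$ is nonincreasing on $[0,T)$.

The density $f$ has mean $1/q$ by \eqref{eq:mean}. The density $(T-u)^{n-1}$ on $[0,T]$ has the same mean, $T/(n+1)=1/q$. Therefore
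$$\int_0^T\Bigl(u-\frac1q\Bigr)\Bigl(w(u)-w\Bigl(\frac1q\Bigr)\Bigr)(T-u)^{n-1}\,du=0.$$
The integrand is nowhere positive, so $w$ is constant. Thus $L=T$ and $f(u)=V_\rho(1-u/T)^{n-1}$. This gives $V_{\rho\rho}=(n-1)V_\rho/T$ and $V=\int_0^Tf=TV_\rho/n$, which proves both assertions.
\end{proof}

The next lemma takes the place of the transversal Yau inequality and the uniformization lemma of \cite{LM}.

\begin{lemma}\label{lem:E}
We have $E(\xi_c)\ge0$. Equality holds if and only if $|C(1)|=n+1$, and in that case $\xi_c=\sum_\rho v_\rho$ is rational.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:facet}, each term of the last sum in \eqref{eq:E} is nonnegative. If all terms vanish, then $V_\rho=nqV/(n+1)$ for all $\rho$, and \eqref{eq:D} forces $|C(1)|=n+1$.

Conversely, let $|C(1)|=n+1$ and write $\xi_c=\sum a_\rho v_\rho$. Then $P$ is a simplex whose sections have volume $V_\rho(1-a_\rho u)^{n-1}$ for $0\le u\le1/a_\rho$. This density has mean $1/((n+1)a_\rho)$. Since $q=n+1$, \eqref{eq:mean} gives $a_\rho=1$. Hence $V_{\rho\rho}=(n-1)V_\rho$ and $E(\xi_c)=0$.
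\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $\xi$ is parallel to $\xi_c$, then Lemma \ref{lem:E} and homogeneity give $E(\xi)\ge0$, with equality exactly when $|C(1)|=n+1$. If $\xi_c$ is irrational, the lemma gives $|C(1)|>n+1$ and $E(\xi_c)>0$. By continuity and homogeneity, $E(\xi)>0$ for all $\xi$ with direction close to that of $\xi_c$. In both cases Theorem \ref{thm:exact} completes the proof.
\end{proof}

\section{Euler--Maclaurin for cones}

In this section $\xi$ is any primitive vector in $N\cap\inte C$. For $\rho\in C(1)$, let $\Gamma_\rho$ be the finite group of roots of unity $\eta$ such that
$$\eta^{(x,\xi)}=1\quad\text{for all }x\in M\cap\rho^\perp.$$
Let $c_\rho=(y,\xi)$, where $y\in M$ satisfies $(y,v_\rho)=1$. For $\eta\in\Gamma_\rho$, the power $\eta^{c_\rho}$ does not depend on $y$. Since $\xi$ is primitive, it equals $1$ only for $\eta=1$.

Concretely, if $\xi=\sum a_jv_j$ in a $\Z$-basis with $v_1=v_\rho$, then we may take $c_\rho=a_1$, and $\Gamma_\rho$ has order $\gcd(a_2,\dots,a_{n+1})$. This is the group that acts trivially on the stratum $F_\rho^\alpha$ in \cite[\S3]{LM}. (Its order is misprinted there as $d$ divided by this gcd.)

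We first count lattice points with a smooth weight supported away from the apex. For $\phi\in C_c^\infty(M_\R\setminus\{0\})$, a root of unity $\eta$, and $t>0$, put
$$S_\eta(t)=t^{n+1}\!\!\sum_{x\in C^\vee\cap M}\!\!\eta^{-(x,\xi)}\phi(tx),\qquad I(h)=\int_{\{(x,v_\rho)\ge-h_\rho\ \forall\rho\}}\phi\,dx.$$

\begin{lemma}\label{lem:EM}
As $t\to0$,
\begin{align*}
S_1(t)&=\Bigl(1+\frac t2D+\frac{t^2}8D^2-\frac{t^2}{24}\sum_\rho\partial_\rho^2\Bigr)I(0)+O(t^3),\\
S_\eta(t)&=t\sum_{\rho:\,\eta\in\Gamma_\rho}\frac{\partial_\rho I(0)}{1-\eta^{-c_\rho}}+O(t^2)\qquad(\eta\ne1).
\end{align*}
\end{lemma}

\begin{proof}
By a partition of unity, we may assume that $\phi$ is supported in a small ball about a point $x_0\ne0$. If $x_0\notin C^\vee$, all terms vanish. Otherwise let $v_1,\dots,v_r$ be those $v_\rho$ that vanish at $x_0$; the others are positive on the ball. By Definition \ref{def:cone}(i), we can extend $v_1,\dots,v_r$ to a $\Z$-basis $v_1,\dots,v_{n+1}$ of $N$.

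In the coordinates $x_j=(x,v_j)$, the sum runs over $\Z_{\ge0}^r\times\Z^{n+1-r}$, and near $h=0$ the function $I$ depends only on $h_1,\dots,h_r$. Writing $\xi=\sum a_jv_j$, we have $\eta^{-(x,\xi)}=\prod_j\zeta_j^{x_j}$ with $\zeta_j=\eta^{-a_j}$. Now apply the formulas \eqref{eq:line}--\eqref{eq:twisted} to one coordinate after another.

For $\eta=1$ the result is
$$\prod_{j\le r}\Bigl(1+\frac t2\partial_j+\frac{t^2}{12}\partial_j^2\Bigr)I(0)+O(t^3).$$
The coefficient of $t^2$ in the product is $\frac1{12}\sum\partial_j^2+\frac14\sum_{i<j}\partial_i\partial_j=\frac18D^2-\frac1{24}\sum\partial_j^2$, as required.

For $\eta\ne1$, some $\zeta_j$ differs from $1$, because $\xi$ is primitive. Each such coordinate contributes a factor $O(t)$, and even $O(t^2)$ if $j>r$. So $S_\eta(t)=O(t^2)$ unless there is exactly one such $j$ and $j\le r$. In that case
$$S_\eta(t)=t\,\frac{\partial_jI(0)}{1-\zeta_j}+O(t^2).$$
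Finally, if $v_j=v_\rho$, then the condition that $\zeta_i=1$ for all $i\ne j$ says precisely that $\eta\in\Gamma_\rho$, and then $\zeta_j=\eta^{-c_\rho}$.
\end{proof}

These smooth counts determine the coefficients we want.

\begin{theorem}\label{thm:exact}
For every primitive $\xi\in N\cap\inte C$, the coefficients $b_{n+1}$ and $b_n$ are as in the Main Theorem, and
$$b_{n-1}=c_{q,n}\Vol_{n+1}(\Delta_\xi)+\sum_{\rho\in C(1)}c_{\rho,n}\Vol_n(H_\rho)+\frac{E(\xi)}{24(n-1)}.$$
\end{theorem}

\begin{proof}
Let $p(k)=\#(kP\cap M)$, so that $n_\xi(k)=\sum_{i=0}^kp(i)$. By Ehrhart's theorem,
$$p(k)=\sum_\eta\sum_{j=0}^np_{\eta,j}\,\eta^kk^j,$$
where $\eta$ runs over roots of unity and only finitely many $p_{\eta,j}$ are nonzero.

Choose a nonzero $g\in C_c^\infty((0,\infty))$ with $g\ge0$, and put $\mu_j=\int s^jg(s)\,ds>0$. Choose $\phi\in C_c^\infty(M_\R\setminus\{0\})$ equal to $g((x,\xi))$ on the cone $C^\vee-\gamma$, which is a neighborhood of $C^\vee$. By \eqref{eq:line},
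$$S_\eta(t)=t^{n+1}\sum_k\eta^{-k}p(k)g(tk)=\sum_{j=0}^np_{\eta,j}\,\mu_j\,t^{n-j}+O(t^3).$$
On the other hand, $I(h)=\int g(s)\Phi(s,h)\,ds$ for small $h$. By homogeneity, a derivative of $I$ of order $i\le2$ at $0$ is $\mu_{n-i}$ times the same derivative of $\Phi$ at $(1,0)$. Comparing powers of $t$ in Lemma \ref{lem:EM} and using \eqref{eq:D}, we obtain
$$p_{1,n}=V,\qquad p_{1,n-1}=\frac{nq}2V,\qquad p_{1,n-2}=\frac{n(n-1)q^2}8V-\frac1{24}\sum_\rho V_{\rho\rho},$$
and, for $\eta\ne1$,
$$p_{\eta,n}=0,\qquad p_{\eta,n-1}=\sum_{\rho:\,\eta\in\Gamma_\rho}\frac{V_\rho}{1-\eta^{-c_\rho}}.$$

It remains to sum over $i\le k$. For $\eta\ne1$, summation by parts gives $\sum_{i\le k}\eta^ii^j=O(k^j)$ and, since $n\ge2$,
$$\sum_{i\le k}\eta^ii^{n-1}=\frac{-\eta^{k+1}}{1-\eta}k^{n-1}+O(k^{n-2}).$$
For $\eta=1$, the power sums $\sum_{i\le k}i^j$ for $j=n,\ n-1,\ n-2$ are, up to $O(k^{n-2})$,
$$\frac{k^{n+1}}{n+1}+\frac{k^n}2+\frac n{12}k^{n-1},\qquad\frac{k^n}n+\frac{k^{n-1}}2,\qquad\frac{k^{n-1}}{n-1}.$$
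Hence $b_{n+1}=V/(n+1)$, $b_n=(1+q)V/2$, and
\begin{align*}
b_{n-1}={}&\Bigl(\frac n{12}+\frac{nq}4+\frac{nq^2}8\Bigr)V-\frac1{24(n-1)}\sum_\rho V_{\rho\rho}\\
&+\sum_\rho V_\rho\sum_{\eta\in\Gamma_\rho\setminus\{1\}}\frac{-\eta^{k+1}}{(1-\eta^{-c_\rho})(1-\eta)}.
\end{align*}
Substituting $\sum V_{\rho\rho}=\frac{n(n-1)}{n+1}q^2V-E(\xi)$ and \eqref{eq:volumes} gives the theorem.
\end{proof}

We close with the examples announced in Remark \ref{rem:correction}.

\begin{example}\label{ex:counter}
Let $M=\{x\in\Z^3:x_1+x_2\equiv x_3\bmod4\}$ and $C^\vee=\R^3_{\ge0}$. Any two coordinates map $M$ onto $\Z^2$, so the cone is $\Q$-Gorenstein, with $v_\rho=e_1,e_2,e_3$ and $\gamma=(1,1,1)$. The primitive vector parallel to $\xi_c=(1,1,1)$ is $\xi=\frac12(1,1,1)$. We have $q=\frac32$, $\Vol_3(\Delta_\xi)=\frac13$ and $c_{q,2}\Vol_3(\Delta_\xi)=\frac{17}{12}$. The only nontrivial group is $\Gamma_{e_3}=\{\pm1\}$, and $V_{e_3}=1$.

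A point of $\Z^3$ with $x_1+x_2+x_3=2k$ lies in $M$ exactly when $x_3\equiv k\bmod2$. So $p(k)=(k+1)^2$ for even $k$, and $p(k)=k(k+1)$ for odd $k$. Summing,
$$n_\xi(k)=\frac{k(k+1)(k+2)}3+\Bigl(\Bigl\lfloor\frac k2\Bigr\rfloor+1\Bigr)^2,\qquad b_1=\frac{17}{12}+\frac{(-1)^k}4.$$
This equals the bound in our Main Theorem. The numerator $1-\eta^{k+1}$ would instead give the bound $\frac{17}{12}+\frac{1+(-1)^k}4$, which exceeds $b_1$ for every $k$.
\end{example}

\begin{example}\label{ex:one}
For $n=1$, take $M=\{x\in\Z^2:x_1+x_2\equiv0\bmod6\}$, $C^\vee=\R^2_{\ge0}$ and $\xi=\frac16(1,1)$, which is parallel to $\xi_c$. Both groups $\Gamma_\rho$ are trivial, $q=\frac13$, and $n_\xi(k)=3k^2+4k+1$. Thus $b_0=1<\frac{77}{72}=c_{q,1}\Vol_2(\Delta_\xi)$, and the estimate fails with either numerator.
\end{example}

\begin{remark}\label{rem:compare}
The bound printed in \cite{LM} is ours plus
$$R=\sum_\rho V_\rho\sum_{\eta\in\Gamma_\rho\setminus\{1\}}\frac1{(1-\eta^{-c_\rho})(1-\eta)}.$$
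By Theorem \ref{thm:exact}, it holds if and only if $E(\xi)\ge24(n-1)R$. In particular, it follows from our Main Theorem whenever $R\le0$. The term $R$ corresponds to the strata inside the divisor $D_\xi$ of the orbifold used in \cite{LM}. The line bundle used there is trivial on that divisor, so for $n\ge2$ these strata do not contribute to $b_{n-1}$.
\end{remark}

\section{Appendix: Classical results}

\subsection{Sections and dilates of polytopes}

\begin{theorem}[Brunn; a case of {\cite[Theorem 7.1.1]{Sch}}]
Let $K$ be a convex body in an affine space of dimension $n\ge2$, and let $\ell$ be a nonconstant affine function. Then $u\mapsto\Vol_{n-1}(K\cap\{\ell=u\})^{1/(n-1)}$ is concave on $\ell(K)$.
\end{theorem}

\begin{theorem}[Ehrhart; see {\cite[Chapter 3]{BR}}]
Let $P\subset M_\R$ be a rational polytope of dimension $n$. For integers $k\ge1$, the number $\#(kP\cap M)$ is a polynomial in $k$ of degree at most $n$ whose coefficients are periodic in $k$.
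\end{theorem}

\subsection{Summation in one variable}

Let $\psi\in C_c^\infty(\R)$, let $\zeta$ be a root of unity, and put $J(h)=\int_{-h}^\infty\psi$. As $t\to0^+$,
\begin{align}
t\sum_{j\in\Z}\zeta^j\psi(tj)&=\delta_{\zeta,1}\int_\R\psi+O(t^3),\label{eq:line}\\
t\sum_{j\ge0}\psi(tj)&=J(0)+\frac t2J'(0)+\frac{t^2}{12}J''(0)+O(t^3),\label{eq:half}\\
t\sum_{j\ge0}\zeta^j\psi(tj)&=\frac{t\,J'(0)}{1-\zeta}+O(t^2)\qquad(\zeta\ne1).\label{eq:twisted}
\end{align}
The first formula follows from Poisson summation, the second is the classical Euler--Maclaurin formula, and the third follows by summing by parts twice. For $\psi$ supported in a fixed interval, the error terms are controlled by the suprema of finitely many derivatives of $\psi$. They are therefore uniform when $\psi$ depends smoothly on further variables in a compact set, which justifies applying the formulas one coordinate at a time.

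\end{document}
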